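# A Symmetric and Fully Consistent Rational Function Approximation for Hard-Sphere Mixtures

Claude

*Autonomous unpublished manuscript*

The rational function approximation for additive hard-sphere mixtures reproduces given contact values and the total compressibility. However, it violates the symmetry $g_{ij}=g_{ji}$ and does not enforce the remaining Kirkwood–Buff relations. Both defects are removed here. One explicit formula is shown to generate every pair structure with exact hard cores and a positive definite structure factor from an auxiliary function that has no core. A two-pole choice of that function, fixed by one matrix square root, matches arbitrary contact values and an arbitrary positive definite compressibility matrix, for any number of components and any packing fraction below one. The convergence of higher orders and the extension to sticky hard spheres are also established.

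## 1 Introduction

Analytical work on the structure of additive hard-sphere mixtures starts from the solution of the Percus–Yevick (PY) equation [1]. That solution misses the contact values of the radial distribution functions (RDF) $g_{ij}(r)$, and its virial and compressibility routes disagree. One would like a closed-form structure that agrees with a chosen equation of state (EOS). For $N$ components this is a matrix problem. There are $N(N+1)/2$ contact values, and Kirkwood–Buff theory [2] ties as many integrals of the RDF to the derivatives of the chemical potentials.

Several routes have been tried. Grundke and Henderson, and Lee and Levesque, corrected the PY functions with damped oscillations fitted to thermodynamic data [3]. The generalized mean spherical approximation adds Yukawa tails to the direct correlation functions [4]. It is symmetric by construction, but requires selecting a root of coupled nonlinear equations. Direct correlation functions derived from a density functional [5] agree with its free energy, but the resulting RDF do not in general vanish inside the cores. We know of no guarantee, for any of these schemes, that all the data can be matched with exact cores and a positive structure factor.

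The closest work is the rational function approximation (RFA) of Yuste, Santos, and López de Haro [6,7], reviewed in Ref. [8]. It is analytical and compares well with simulations [9,10]. It matches all the contact values, but its single remaining parameter enforces only one combination of the Kirkwood–Buff relations. Later accounts keep this form [10,11]. The recent extension to square-well and nonadditive mixtures also lacks exact symmetry, which is restored there by averaging [12].

In this paper we solve the full matrix problem within the RFA. The tools are classical. Describing all positive definite continuations of a function by a linear fractional map goes back to Krein, with matrix versions by Dym and Gohberg [13]. The rank-one step used below is modeled on the double commutation method [14]. To first order, our correction to the PY solution has the form found by Tang and Lu [15]. What is new is the explicit nonperturbative map for hard-sphere mixtures and the solution of the consistency problem that it allows.

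The paper is organized as follows. Section 2 states the problem. Section 3 derives an exact representation of the pair structure, and Section 4 obtains the fully consistent RFA from it. Sticky hard spheres are treated in Section 5, and Section 6 offers some perspectives.

## 2 The Consistency Problem for Mixtures

### 2.1 Definitions

Consider $N$ species in three dimensions, with densities $\rho_i>0$, diameters $\sigma_i>0$, and $\sigma_{ij}=(\sigma_i+\sigma_j)/2$. Let $\rho=\sum_i\rho_i$, $M_n=\rho^{-1}\sum_i\rho_i\sigma_i^n$, and $\eta=\frac{\pi}{6}\rho M_3<1$. We introduce

$$
\mathsf a=\mathrm{diag}(\sigma_i/2),\qquad \mathsf D=e^{-s\mathsf a},\qquad w_i=\sqrt{4\pi\rho_i},\qquad \epsilon=\frac1{1-\eta}.
$$

The column vector $\mathbf w$ satisfies $\mathbf w^T\mathsf a^3\mathbf w=3\eta$. An overbar denotes the change $s\to-s$, and inequalities between matrices refer to quadratic forms.

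With $h_{ij}=g_{ij}-1$, the structure factor is $S_{ij}(q)=\delta_{ij}+\sqrt{\rho_i\rho_j}\,\tilde h_{ij}(q)$. In terms of Laplace transforms,

$$
\mathcal G_{ij}(s)=w_iw_j\int_0^\infty dr\,e^{-sr}rg_{ij}(r),\qquad 
\mathsf S(q)=\left[\mathsf I-\frac{\mathcal G-\bar{\mathcal G}}{2s}\right]_{s=iq}. \tag{1}
$$

Prescribed contact values $g^*_{ij}$ give the pressure by the virial route, and hence the free energy per unit volume $f$. Full consistency with the compressibility route means that $\mathsf S(0)=\mathsf S_*$, where

$$
(\mathsf S_*^{-1})_{ij}=\frac{\sqrt{\rho_i\rho_j}}{k_BT}\,\frac{\partial^2 f}{\partial\rho_i\partial\rho_j}. \tag{2}
$$

Local thermodynamic stability is the condition $\mathsf S_*>0$.

Let $\mathcal F$ be the space of matrix functions on $[0,\infty)$ with finite norm

$$
\|u\|=\sup_r|u(r)|+\int_0^\infty dr\,(1+r)|u(r)|,
$$

and let $\mathcal F_0$ consist of its continuous members that vanish at infinity. We write $\hat{\mathcal F}$ and $\hat{\mathcal F}_0$ for their Laplace transforms. Two standard facts will be needed.

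- **(F1)** The convolution of two members of $\mathcal F$ belongs to $\mathcal F_0$ and vanishes at $r=0$.
- **(F2)** If $\mathsf M-\mathsf I\in\hat{\mathcal F}$ and $\det\mathsf M(s)\ne0$ for $\mathrm{Re}\,s\ge0$, then $\mathsf M^{-1}-\mathsf I\in\hat{\mathcal F}$, with continuous dependence on $\mathsf M$. This is the Wiener–Gelfand theorem for the weight $1+r$ [16]; boundedness follows from the resolvent equation.

A real symmetric matrix $g_{ij}(r)$ is an *admissible structure* if:

1. $g_{ij}(r)=0$ for $r<\sigma_{ij}$;
2. the matrix $(\sigma_{ij}+x)h_{ij}(\sigma_{ij}+x)$, as a function of $x\ge 0$, belongs to $\mathcal F_0$;
3. $\mathsf S(q)>0$ for all $q\ge0$.

Distances between structures are measured with the norm of the function in item 2. The sign of $g_{ij}(r)$ is examined in Subsection 4.4.

### 2.2 The Standard RFA

The standard proposal has one scalar parameter $\alpha\neq0$, fitted to the total compressibility. According to Section 3.2 of Ref. [8], its slopes at contact are

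$$
\sigma_{ij}g'_{ij}(\sigma_{ij}^+)=\frac\pi2\epsilon^2\rho M_2\sigma_i-\pi\epsilon\sigma_i\sum_k\rho_k\sigma_k\sigma_{kj}g^*_{kj}+\text{terms symmetric in }i,j .
$$

The usual input is the Boublík–Grundke–Henderson–Lee–Levesque (BGHLL) expression [3],

$$
g^*_{ij}=g^{\rm PY}_{ij}(\sigma_{ij}^+)+\frac{\eta^2\epsilon^3}{2}\left(\frac{\sigma_i\sigma_jM_2}{\sigma_{ij}M_3}\right)^2,\qquad 
g^{\rm PY}_{ij}(\sigma_{ij}^+)=\epsilon+\frac{3\eta\epsilon^2}{2}\frac{\sigma_i\sigma_jM_2}{\sigma_{ij}M_3}. \tag{3}
$$

The PY part cancels in the difference of the two slopes, which leaves

$$
g'_{ij}(\sigma_{ij}^+)-g'_{ji}(\sigma_{ij}^+)=\frac{\pi\eta^2\epsilon^4M_2^2}{4M_3^2}\,\frac{\sigma_i\sigma_j(\sigma_i-\sigma_j)}{\sigma_{ij}}\sum_k\frac{\rho_k\sigma_k^4}{\sigma_{ik}\sigma_{kj}} .
$$

Thus, for unequal diameters, no value of $\alpha$ makes that proposal symmetric.

## 3 An Exact Representation of the Pair Structure

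### 3.1 Algebraic Construction

The diagonal matrices

$$
\mathsf c=\cosh(s\mathsf a),\qquad \mathsf b=s^{-1}\sinh(s\mathsf a),\qquad \varphi=s^{-2}(\mathsf a\mathsf c-\mathsf b)
$$

are even entire functions of $s$, with $\varphi(0)=\mathsf a^3/3$. For any symmetric matrix $\Lambda$, define

$$
\mathbf z=(\mathsf I+\Lambda\mathsf a)\mathbf w,\qquad 
\mathsf X=\mathsf I+\frac{\epsilon}{s^2}\mathsf a\mathbf w\mathbf z^T,\qquad 
\mathsf Y=\Lambda-\frac{\epsilon}{s^2}\mathbf w\mathbf z^T,
$$

$$
\mathsf Q=\mathsf c\mathsf X+\mathsf b\mathsf Y=\mathsf c+\mathsf b\Lambda+\epsilon\varphi\,\mathbf w\mathbf z^T,\qquad 
\mathsf V=s^2\mathsf b\mathsf X+\mathsf c\mathsf Y. \tag{4}
$$

Take two symmetric matrices $\Lambda_1$ and $\Lambda_2$. Since $\Lambda\mathsf a\mathbf w=\mathbf z-\mathbf w$,

$$
\mathsf X_1^T\mathsf Y_2=\Lambda_2+\frac{\epsilon}{s^2}\left(\mathbf z_1\mathbf z_2^T-\mathbf z_1\mathbf w^T-\mathbf w\mathbf z_2^T\right)-\frac{\epsilon^2}{s^4}(\mathbf w^T\mathsf a\mathbf w)\,\mathbf z_1\mathbf z_2^T .
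$$

The product $\mathsf Y_1^T\mathsf X_2$ is the same expression with $\Lambda_1$ as its first term. Using also $\mathsf c^2-s^2\mathsf b^2=\mathsf I$, we obtain the basic identity

$$
\mathsf Q_1^T\mathsf V_2-\mathsf V_1^T\mathsf Q_2=\mathsf X_1^T\mathsf Y_2-\mathsf Y_1^T\mathsf X_2=\Lambda_2-\Lambda_1. \tag{5}
$$

Now let $u\in\mathcal F_0$ be a real symmetric *auxiliary function* with Laplace transform $\Gamma(s)$. We choose

$$
\Lambda=s\mathsf I+\mathsf P-\Gamma(s),\qquad \mathsf P=\epsilon\,\mathsf a\mathbf w\mathbf w^T\mathsf a,
$$

and propose $\mathcal G=s\mathsf I-\mathsf V\mathsf Q^{-1}$. Because $\mathsf c-s\mathsf b=\mathsf D$, this reads

$$
\mathcal G=\mathsf D\mathsf L\mathsf Q^{-1}=2s\,\mathsf D\mathsf L\left(\mathsf E+\mathsf D^2\mathsf L\right)^{-1}\mathsf D,\qquad 
\mathsf L=s\mathsf X-\mathsf Y,\quad \mathsf E=s\mathsf X+\mathsf Y. \tag{6}
$$

If $\Gamma$ is rational, so are $\mathsf L$ and $\mathsf E$, and Eq. (6) is an RFA.

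Equation (5) has three consequences. First, taking $\Lambda_1=\Lambda_2$ shows that $\mathcal G$ is symmetric. Second, let $\mathsf Q_0$ and $\mathcal G_0$ correspond to $\Gamma=0$. Taking $\Lambda_1=s\mathsf I+\mathsf P$ gives

$$
\mathcal G-\mathcal G_0=\mathsf Q_0^{-T}\,\Gamma\,\mathsf Q^{-1}. \tag{7}
$$

Third, for $s=iq$ we may take $\Lambda_1=\bar\Lambda$, since all coefficients in Eq. (4) are even in $s$. This gives

$$
\bar{\mathsf Q}^T\mathsf V-\bar{\mathsf V}^T\mathsf Q=2s\Sigma,\qquad 
\Sigma(q)=\mathsf I-\frac{\Gamma-\bar\Gamma}{2s}=\mathsf I+\int_0^\infty dr\,u(r)\frac{\sin qr}{q}, \tag{8}
$$

and therefore, wherever $\mathsf Q$ is invertible,

$$
\mathsf S=\bar{\mathsf Q}^{-T}\,\Sigma\,\mathsf Q^{-1}. \tag{9}
$$

Thus $\Sigma$ acts as the structure factor of an auxiliary system without cores.

From Eq. (4) we also have

$$
\mathsf Q=\mathsf Q_0-\mathsf A\Gamma,\qquad \mathsf Q_0-\bar{\mathsf Q}_0=2s\mathsf A,\qquad \mathsf A=\mathsf b+\epsilon\varphi\,\mathbf w\mathbf w^T\mathsf a .
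$$

At $s=0$,

$$
\mathsf Q(0)=\mathsf A_0\mathsf T,\qquad \mathsf T=\mathsf B-\Gamma(0),\qquad \mathsf B=\mathsf a^{-1}+\mathsf P,\qquad 
\mathsf A_0=\left(\mathsf I+\tfrac{\epsilon}{3}\mathsf a^3\mathbf w\mathbf w^T\right)\mathsf a. \tag{10}
$$

Here $\mathsf B>0$ and $\det\mathsf A_0=\epsilon\det\mathsf a\neq0$. We call $u$ *admissible* if $\mathsf T>0$ and $\Sigma(q)>0$ for all $q\ge0$. The admissible functions form a convex set that contains $u=0$.

### 3.2 From the Auxiliary Function to the RDF

We now show that an admissible $u$ produces an admissible structure.

#### Absence of Unphysical Poles

The diagonal entries of $\mathsf D\mathsf b$ and $\mathsf D\varphi$ are the transforms of $\frac12$ and $\frac14r(\sigma_i-r)$, respectively, both restricted to $0\le r\le\sigma_i$. Moreover,

$$
\mathsf D\mathsf Q_0=\mathsf I+\mathsf D\mathsf b\mathsf P+\epsilon\,\mathsf D\varphi\,\mathbf w\mathbf w^T(\mathsf I+s\mathsf a+\mathsf a\mathsf P).
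$$

Hence $\mathsf D\mathsf Q_0-\mathsf I$ and $\mathsf D\mathsf A$ are transforms of piecewise polynomials of bounded support, whose values at $r=0^+$ are $\mathsf P$ and $\frac12\mathsf I$. In particular, $\mathsf D\mathsf Q-\mathsf I\in\hat{\mathcal F}$.

On the imaginary axis, $\bar{\mathsf Q}^T$ and $\bar{\mathsf V}^T$ are the adjoints of $\mathsf Q$ and $\mathsf V$. If $\mathsf Q\mathbf x=0$ at $s=iq\ne0$, Eq. (8) gives $\mathbf x^\dagger\Sigma\mathbf x=0$, so $\mathbf x=0$. At $s=0$, invertibility follows from Eq. (10). Thus $\det(\mathsf D\mathsf Q)$ has no zeros on the axis.

Now scale $u$ continuously to zero, and then scale all the densities to zero. Admissibility is preserved along this path, and $\det(\mathsf D\mathsf Q)\to1$ uniformly as $|s|\to\infty$ in the right half-plane. By the argument principle, the number of zeros in that half-plane is constant. At the end of the path $\mathsf D\mathsf Q=\mathsf I$, so that number is zero. Fact (F2) then gives $(\mathsf D\mathsf Q)^{-1}-\mathsf I\in\hat{\mathcal F}$.

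#### The Case $u=0$ (PY Solution)

For $\Gamma=0$ one finds

$$
s^2L_{ij}=w_iw_j\left[\epsilon(1+s\sigma_{ij})+\frac\pi2\epsilon^2\rho M_2\sigma_j\left(1+\frac{s\sigma_i}{2}\right)\right].
$$

Since $\mathsf D^{-1}\mathcal G_0\mathsf D^{-1}=\mathsf L(\mathsf D\mathsf Q_0)^{-1}$, the RDF vanish inside the cores, are continuous outside, and have the PY contact values of Eq. (3).

The entire function $\det(\mathsf D\mathsf Q_0)$ tends to 1 at infinity in any half-plane $\mathrm{Re}\,s\ge-\delta$. It therefore has no zeros there if $\delta>0$ is small. Consequently, $rg_{ij}(r)$ is linear in $r$ up to exponentially small terms, and the linear part is fixed by the pole at $s=0$. There,

$$
s^2\mathsf D\mathsf L=\epsilon\,\mathbf w\mathbf z^T+O(s^2),\qquad 
\mathbf w^T\mathsf Q_0=(1+\epsilon\eta)\mathbf z^T+O(s^2)=\epsilon\,\mathbf z^T+O(s^2).
$$

Hence $\mathcal G_0=\mathbf w\mathbf w^T/s^2+O(1)$, and $h_{ij}$ decays exponentially. By Eq. (9), this structure is admissible.

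Finally, the $ij$ entry of $\mathsf S^{-1}=\mathsf Q_0\bar{\mathsf Q}_0^T$ is entire of exponential type at most $\sigma_{ij}$. The direct correlation functions thus vanish outside the cores. This is the PY solution, and $\mathsf Q_0$ is essentially Baxter's factor [1].

#### The General Case

Equation (7) can be written as

$$
\mathsf D^{-1}(\mathcal G-\mathcal G_0)\mathsf D^{-1}=(\mathsf D\mathsf Q_0)^{-T}\,\Gamma\,(\mathsf D\mathsf Q)^{-1}. \tag{11}
$$

By (F1), the right-hand side is the transform of $u$ plus a member of $\mathcal F_0$ that vanishes at the origin. This proves items 1 and 2 of admissibility, and gives

$$
u_{ij}(0)=w_iw_j\sigma_{ij}\left[g_{ij}(\sigma_{ij}^+)-g^{\rm PY}_{ij}(\sigma_{ij}^+)\right]. \tag{12}
$$

Item 3 follows from Eq. (9), which extends to $q=0$ by continuity. At that point it reads

$$
\mathsf T\,\mathsf A_0^T\,\mathsf S(0)\,\mathsf A_0\,\mathsf T=\Sigma(0)=\mathsf I-\Gamma'(0). \tag{13}
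$$

### 3.3 From the RDF to the Auxiliary Function

Our next goal is to show that no admissible structure is missed. Let $\mathsf R=\mathsf Q_0^{-1}\mathsf A=(\mathsf D\mathsf Q_0)^{-1}\mathsf D\mathsf A$. It belongs to $\hat{\mathcal F}$, is $O(1/|s|)$ for $\mathrm{Re}\,s\ge0$, and has $\mathsf R(0)=\mathsf B^{-1}$.

The matrix $\mathsf Q_0\bar{\mathsf Q}_0^T=(\mathsf S^{\rm PY})^{-1}$ is symmetric. Hence so is $\mathsf Q_0^{-1}\bar{\mathsf Q}_0=\mathsf I-2s\mathsf R$, and so is $\mathsf R$. From $\mathsf Q_0-\bar{\mathsf Q}_0=2s\mathsf A$ we get, on the imaginary axis,

$$
\bar{\mathsf R}-\mathsf R=2s\bar{\mathsf R}\mathsf R=2s\,\mathsf A^T\mathsf S^{\rm PY}\mathsf A. \tag{14}
$$

Given any admissible structure, define

$$
\mathsf t=\mathsf Q_0^T(\mathcal G-\mathcal G_0)\mathsf Q_0,\qquad \mathsf Z=\mathsf I+\mathsf R\mathsf t .
$$

The matrix $\mathsf t$ is symmetric, and the core condition implies $\mathsf t\in\hat{\mathcal F}_0$. Equation (7) is equivalent to $\mathsf t=\Gamma(\mathsf I-\mathsf R\Gamma)^{-1}$. To solve it for $\Gamma$ we must show that $\mathsf Z$ is invertible for $\mathrm{Re}\,s\ge0$.

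On the imaginary axis, Eqs. (1) and (14) give

$$
\bar{\mathsf Q}_0^T\mathsf S\mathsf Q_0=\mathsf I+\mathsf R\mathsf t+\bar{\mathsf t}\bar{\mathsf R}-\frac{\mathsf t-\bar{\mathsf t}}{2s}
=\bar{\mathsf Z}^T\mathsf Z-\frac{\bar{\mathsf Z}^T\mathsf t-\bar{\mathsf t}\mathsf Z}{2s}. \tag{15}
$$

The left-hand side is positive definite, while the quadratic form on the right vanishes on any null vector of $\mathsf Z$. Thus $\mathsf Z$ is invertible for $s=iq\ne0$.

For the remaining points, consider

$$
\mathsf H=\mathsf Z\mathsf R=\mathsf R+\mathsf A^T(\mathcal G-\mathcal G_0)\mathsf A .
$$

It is analytic for $\mathrm{Re}\,s>0$, continuous up to the axis, and $O(1/|s|)$. By Eqs. (1) and (14), $\bar{\mathsf H}-\mathsf H=2s\mathsf A^T\mathsf S\mathsf A$ on the axis. Cauchy's formula, applied at $s$ and at $-s$, then yields

$$
\mathsf H(s)=\frac2\pi\int_0^\infty dq\,\frac{q^2}{q^2+s^2}\,\mathsf A(iq)^T\mathsf S(q)\mathsf A(iq). \tag{16}
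$$

Here $\mathsf A(iq)$ is real, is $O(1/q)$, and is invertible near $q=0$. For $\mathbf x\ne0$, therefore, $\mathbf x^\dagger\mathsf H\mathbf x$ is the integral of $(q^2+s^2)^{-1}$ against a nonzero positive measure. It is positive for real $s>0$, and has a nonzero imaginary part for all other $s$ with $\mathrm{Re}\,s>0$. Letting $s\to0^+$ also gives $\mathsf H(0)>0$. Hence $\mathsf H$, and with it $\mathsf Z$, is invertible at all these points.

By (F2), $\Gamma=\mathsf t\mathsf Z^{-1}$ belongs to $\hat{\mathcal F}_0$. It is symmetric, and it is the unique solution of Eq. (7). Equation (15) becomes $\bar{\mathsf Q}_0^T\mathsf S\mathsf Q_0=\bar{\mathsf Z}^T\Sigma\mathsf Z$, so $\Sigma(q)>0$ for all $q\geq 0$. Finally, $\mathsf Z^{-1}=\mathsf I-\mathsf R\Gamma$ gives $\mathsf T=\mathsf H(0)^{-1}>0$. We have proved the following.

**Result 1.** *For any additive mixture with $\eta<1$, Eq. (6) is a one-to-one correspondence between admissible auxiliary functions and admissible structures, continuous in both directions. The contact values and the matrix $\mathsf S(0)$ are given by Eqs. (12) and (13).*

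## 4 Rational Function Approximations

By Eq. (12), the prescribed contact values are reproduced if and only if $u(0)=\mathsf K$, where

$$
K_{ij}=w_iw_j\sigma_{ij}\left[g^*_{ij}-g^{\rm PY}_{ij}(\sigma_{ij}^+)\right]. \tag{17}
$$

### 4.1 One-Pole Approximation

The simplest choice is $\Gamma=\mathsf K/(s+\kappa)$. For $N=1$, Eq. (6) states that the transform of $rg(r)$ is $(s/2\pi)[\rho+e^{s\sigma}\Psi(s)]^{-1}$, with $\Psi=\rho\mathsf E/\mathsf L$. Now $s^2(s+\kappa)\mathsf L$ is a quadratic polynomial, while

$$
s^2(s+\kappa)\mathsf E=2s^4+2(\kappa+\mathsf P)s^3+\cdots
$$

is a quartic one. This is exactly the single component RFA of Refs. [6,8], with

$$
\frac1\alpha=\kappa+\frac{6\eta}{(1-\eta)\sigma}. \tag{18}
$$

For $N>1$ this choice is symmetric, but it still has only one adjustable number.

### 4.2 A Fully Consistent Approximation

To meet all the conditions (2), we take two rates $\kappa_1,\kappa_2>0$, possibly equal, and set

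$$
\Gamma(s)=\frac{\mathsf Ks+\kappa_1\kappa_2\mathsf U}{(s+\kappa_1)(s+\kappa_2)},\qquad \mathsf U=\mathsf B-\mathsf T. \tag{19}
$$

Then $u(0)=\mathsf K$ and $\Gamma(0)=\mathsf U$, so the only unknown is the symmetric matrix $\mathsf T$. Define

$$
\lambda=\frac12\left(\frac1{\kappa_1}+\frac1{\kappa_2}\right),\qquad 
\mathsf W=\mathsf A_0^T\mathsf S_*\mathsf A_0,\qquad 
\mathsf C=\mathsf I+2\lambda\mathsf B-\frac{\mathsf K}{\kappa_1\kappa_2}.
$$

Since $\Sigma(0)=\mathsf I+2\lambda\mathsf U-\mathsf K/(\kappa_1\kappa_2)$, Eq. (13) turns the requirement $\mathsf S(0)=\mathsf S_*$ into

$$
\mathsf T\mathsf W\mathsf T+2\lambda\mathsf T=\mathsf C. \tag{20}
$$

Multiplying on both sides by $\mathsf W^{1/2}$ completes a square:

$$
\left(\mathsf W^{1/2}\mathsf T\mathsf W^{1/2}+\lambda\mathsf I\right)^2=\lambda^2\mathsf I+\mathsf W^{1/2}\mathsf C\mathsf W^{1/2}.
$$

Thus a solution $\mathsf T>0$ exists if and only if $\mathsf C>0$. It is then unique and equals

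$$
\mathsf T=\mathsf W^{-1/2}\left[\left(\lambda^2\mathsf I+\mathsf W^{1/2}\mathsf C\mathsf W^{1/2}\right)^{1/2}-\lambda\mathsf I\right]\mathsf W^{-1/2}. \tag{21}
$$

It remains to check the sign of $\Sigma$. Inserting Eq. (19) into Eq. (8) and using $\Sigma(0)=\mathsf T\mathsf W\mathsf T$, we find

$$
\Sigma(q)=\frac{\kappa_1^2\kappa_2^2\,\mathsf T\mathsf W\mathsf T+q^2\left[(\kappa_1^2+\kappa_2^2)\mathsf I+\mathsf K\right]+q^4\mathsf I}{(q^2+\kappa_1^2)(q^2+\kappa_2^2)}. \tag{22}
$$

This is positive definite whenever the matrix in square brackets is positive semidefinite. Both requirements are therefore met if

$$
-(\kappa_1^2+\kappa_2^2)\,\mathsf I\ \le\ \mathsf K\ <\ \kappa_1\kappa_2\,\mathsf I+(\kappa_1+\kappa_2)\,\mathsf B. \tag{23}
$$

Such rates always exist. For instance, $\kappa_1=\kappa_2=\kappa$ works whenever $\kappa^2$ is at least the spectral norm of $\mathsf K$. Combining this with Result 1 gives our main conclusion.

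**Result 2.** *Let $\eta<1$, let $g^*_{ij}$ be any real symmetric matrix, and let $\mathsf S_*$ be any real symmetric positive definite matrix. For all positive rates satisfying Eq. (23), Eqs. (6), (17), (19), and (21) define a symmetric RFA with exact cores and with $\mathsf S(q)>0$ for all $q$. It satisfies*

$$
g_{ij}(\sigma_{ij}^+)=g^*_{ij},\qquad \mathsf S(0)=\mathsf S_* .
$$

*For given rates, it is the only admissible structure of the form (19) with these data.*

The hypotheses on the data cannot be weakened, since symmetry and $\mathsf S(0)>0$ are necessary for admissibility. Equations (9) and (22) give the structure factors explicitly. The direct correlation functions follow from $\mathsf S^{-1}=\mathsf Q\Sigma^{-1}\bar{\mathsf Q}^T$.

### 4.3 Specific Examples

If the PY values are used for both $g^*_{ij}$ and $\mathsf S_*$, uniqueness gives $\Gamma=0$, and the PY solution is recovered for any rates.

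For one component, suppose that the standard RFA is admissible and that its rate $\kappa$ in Eq. (18) is positive. Taking $\kappa_1=\kappa$ then returns that RFA for every $\kappa_2$, because $\mathsf U=\mathsf K/\kappa$ solves Eq. (20). This suggests a definite prescription for mixtures. Take both rates equal to that of a single component fluid with the same $\eta$ and diameter $M_3/M_2$, and enlarge them if Eq. (23) requires it.

For the BGHLL values (3), $K_{ij}$ is a positive multiple of $w_iw_j\sigma_i^2\sigma_j^2/\sigma_{ij}$. This matrix is positive semidefinite, since $1/\sigma_{ij}=\int_0^\infty dx\,e^{-x\sigma_i/2}e^{-x\sigma_j/2}$. Hence $0\le\mathsf K\le\mathrm{tr}(\mathsf a\mathsf K)\,\mathsf B$, and Eq. (23) holds as soon as

$$
\kappa_1+\kappa_2\ \ge\ \mathrm{tr}(\mathsf a\mathsf K)=6\left(\frac{\eta}{1-\eta}\right)^3\frac{M_2^2M_4}{M_3^3}.
$$

The extended contact values e1, e2, and e3 of Ref. [8] can be used equally well, and some of the associated EOS predict demixing. Equation (23) does not involve $\mathsf S_*$, so the rates can be kept fixed as a spinodal is approached. The long-wavelength structure factor then diverges exactly where the input EOS loses stability.

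### 4.4 Positivity of the RDF

Neither the PY solution nor the standard RFA guarantees $g_{ij}(r)\ge0$. Here the freedom in the rates can be used for that purpose. Fix the data and let $\kappa_1\to\infty$ and $\kappa_2\to0$, so that Eq. (23) eventually holds and $\lambda\to\infty$. Equation (20) gives $0<\mathsf T\le\mathsf C/(2\lambda)$, which stays bounded. It also gives

$$
\mathsf U=\frac{\mathsf T\mathsf W\mathsf T-\mathsf I}{2\lambda}+\frac{\mathsf K}{\kappa_1+\kappa_2}\ \to\ 0 .
$$

In real space, Eq. (19) is

$$
u(x)=\mathsf Ke^{-\kappa_1x}+\left(\mathsf U-\frac{\mathsf K}{\kappa_1}\right)\kappa_1\kappa_2\,\frac{e^{-\kappa_2x}-e^{-\kappa_1x}}{\kappa_1-\kappa_2}.
$$

Hence $\int_0^\infty dx\,|u|\to0$, and $u(x)-\mathsf Ke^{-\kappa_1x}\to0$ uniformly.

The right-hand side of Eq. (11) equals $(\mathsf D\mathsf Q_0)^{-T}\Gamma(\mathsf I-\mathsf R\Gamma)^{-1}(\mathsf D\mathsf Q_0)^{-1}$. Expand it in a Neumann series. Every term other than $\Gamma$ contains a factor $\Gamma$ and at least one of the fixed kernels $\mathsf R$ or $(\mathsf D\mathsf Q_0)^{-1}-\mathsf I$ (possibly transposed). These kernels are bounded and integrable in real space, so the sum of those terms is uniformly $O(\int dx\,|u|)$. Using Eq. (17) and the continuity of the PY functions at contact, we obtain

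$$
rg_{ij}(r)=\left(1-e^{-\kappa_1x}\right)rg^{\rm PY}_{ij}(r)+e^{-\kappa_1x}\sigma_{ij}g^*_{ij}+o(1),
$$

uniformly in $x=r-\sigma_{ij}\ge0$. Since $g_{ij}^{\rm PY}\to1$ at large distances, this proves the following.

**Result 3.** *Suppose that all $g^*_{ij}$ are positive and that $g^{\rm PY}_{ij}(r)>0$ for $r\ge\sigma_{ij}$. Then the RDF of Result 2 are positive outside the cores for all sufficiently large $\kappa_1$ and sufficiently small $\kappa_2$.*

### 4.5 Higher-Order Approximations

Fix $\kappa>0$, and let $u$ be $e^{-\kappa r}$ times a symmetric matrix polynomial. Such functions give a rational $\Gamma$, and they are dense among the symmetric members of $\mathcal F_0$. Indeed, a continuous linear functional on $\mathcal F_0$ is represented, entry by entry, by a finite measure plus a function that is $O(1+r)$. If it annihilates every $r^ne^{-\kappa r}$, all derivatives of its Laplace transform vanish at $s=\kappa$, so it is zero.

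Now take any admissible structure and approximate its auxiliary function in this way. The three continuous functionals $u(0)$, $\int dr\,u$, and $\int dr\,ru$ are linearly independent on the span of $e^{-\kappa r}$, $re^{-\kappa r}$, and $r^2e^{-\kappa r}$. A correction that tends to zero therefore makes all three exact. By Eqs. (12) and (13), the contact values and $\mathsf S(0)$ are then exact too.

The approximants are eventually admissible. The matrix $\mathsf T$ is unchanged, the change in $\Sigma(q)$ is uniformly small, and the original $\Sigma(q)$ is uniformly positive because it is continuous and tends to $\mathsf I$. The continuity in Result 1 completes the argument.

**Result 4.** *Every admissible structure is a limit of admissible RFAs that have exactly its contact values and its matrix $\mathsf S(0)$. The functions $rh_{ij}(r)$ and $\mathsf S(q)$ converge uniformly.*

In particular, this applies to the exact structure of the mixture at any state where it is admissible.

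## 5 Other Related Systems: Sticky Hard Spheres

For sticky spheres with stickiness parameters $\tau_{ij}$, the RDF contain the term $\sigma_{ij}y_{ij}\,\delta(r-\sigma_{ij})/(12\tau_{ij})$, where $y_{ij}$ is the contact value of the cavity function. The RFA of Ref. [17] again enforces only the total compressibility.

To treat this case, add to $\Gamma$ the constant symmetric matrix

$$
J_{ij}=\frac{w_iw_j\sigma_{ij}^2y_{ij}}{12\tau_{ij}} .
$$

A constant does not alter $\Sigma$, and $\mathsf D\mathsf Q-\mathsf I$ remains in $\hat{\mathcal F}$. The proof of the absence of poles and Eqs. (9), (11), and (13) therefore carry over unchanged.

The inverse transform of $\mathsf D\mathsf Q-\mathsf I$ now starts at $\mathsf P-\frac12\mathsf J$. Equation (11) thus produces the required delta term, together with a regular part that starts at $u(0)-\mathsf P\mathsf J-\mathsf J\mathsf P+\frac12\mathsf J^2$. Accordingly, Eq. (17) must be replaced by

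$$
K_{ij}=w_iw_j\sigma_{ij}\left[y_{ij}-g^{\rm PY}_{ij}(\sigma_{ij}^+)\right]+\left(\mathsf P\mathsf J+\mathsf J\mathsf P-\tfrac12\mathsf J^2\right)_{ij},
$$

and $\mathsf B$ by $\mathsf B-\mathsf J$ throughout Subsection 4.2. Equation (23) still holds for sufficiently large equal rates.

We thus obtain a symmetric closed-form RFA with $\mathsf S(q)>0$ for any stickiness matrix, any symmetric $y_{ij}$, and any $\mathsf S_*>0$. The special choice $\Gamma=\mathsf J$ requires $\mathsf K=0$, which is the quadratic system of the PY solution for sticky mixtures [18].

## 6 Perspectives

We have reduced the search for a hard-core pair structure to the choice of an auxiliary function with no core. In that language, the PY solution corresponds to zero and the single component RFA to one exponential. Two exponentials suffice to satisfy all the contact and Kirkwood–Buff conditions in any mixture. The algebraic equation of degree $2N$ of the standard RFA, with its choice of a physical root, is replaced by a matrix square root. Existence, symmetry, and positivity of the structure factor are guaranteed in advance.

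Some limits should be kept in mind. No comparison with simulation has been made here, so the accuracy for unequal diameters and the best choice of the two rates remain to be assessed. Agreement with the chemical-potential route is a property of the input contact values and is not enforced. Admissibility concerns pair functions only and does not imply that a many-body distribution realizes them. Finally, the construction relies on the factorization $e^{-s\sigma_{ij}}=D_{ii}D_{jj}$ and on three dimensions. Finding equally general formulas for nonadditive mixtures and for hard disks remains open.
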